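\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\NN}{\mathcal N}
\newcommand{\mon}{\Delta^{(1)}}
\newcommand{\eps}{\varepsilon}

\title{\sc A short proof of the interpolatory estimates for monotone
polynomial approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kopotun, Leviatan and Shevchuk proved that a nondecreasing $f\in C^r[-1,1]$,
$r\ge1$, can be approximated by nondecreasing polynomials of every sufficiently
large degree $n$ with the error
\[
c(r)\left(\frac{\sqrt{1-x^2}}n\right)^r
\omega_2\left(f^{(r)},\frac{\sqrt{1-x^2}}n\right),
\]
and with a still smaller error near $\pm1$. We give a short self-contained
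proof of their theorem. The derivative of our polynomial is $\sum_j u_jT_j$,
where $\{T_j\}$ is a nonnegative polynomial partition of unity, and $u_j$ is a
nonnegative polynomial of degree at most $2r$ such that $u_jT_j$ and $f'T_j$
have equal integrals. Monotonicity is then automatic, and neither splines nor
correcting polynomials are needed.
\end{abstract}

\section{Introduction and main result}

How closely can a nondecreasing polynomial follow a smooth nondecreasing
function on $[-1,1]$ if the error has to vanish at both endpoints? Bounds with
this property are known as interpolatory estimates. The purpose of this paper
is to derive the basic estimate of this kind by a direct construction.

We write $\Pi_n$ for the algebraic polynomials of degree $\le n$, $\mon$ for
the nondecreasing functions on $[-1,1]$, and $\|\cdot\|$ for the (essential)
supremum norm on $[-1,1]$. For $F\in C[-1,1]$, let
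\[
\omega_2(F,t):=\sup\big\{|F(x-u)-2F(x)+F(x+u)| \;:\; 0\le u\le t,\
x\pm u\in[-1,1]\big\}
\]
be its second modulus of smoothness, and put
\[
\varphi(x):=\sqrt{1-x^2}\quad\text{and}\quad
\rho_n(x):=\frac{\varphi(x)}n+\frac1{n^2}.
\]

In 1985, DeVore and Yu \cite{DY} showed that each $f\in C[-1,1]\cap\mon$ is
approximated by polynomials from $\Pi_n\cap\mon$, $n\ge1$, with the error
$c\,\omega_2(f,\varphi(x)/n)$. For $f\in C^r[-1,1]\cap\mon$, $r\ge1$, Shevchuk
\cite{S} obtained the error $c(k,r)\rho_n^r(x)\omega_k(f^{(r)},\rho_n(x))$ with
a modulus of any order $k$, but this bound does not vanish at $\pm1$. The
interpolatory estimate for smooth functions was established in 2017 by Kopotun,
Leviatan and Shevchuk \cite[Theorem 1.2]{KLS}. It reads as follows.

\begin{theorem}\label{main}
For each $r\in\N$ there is a constant $c(r)$ such that the following holds. If
$f\in C^r[-1,1]\cap\mon$, then there is $\NN=\NN(f,r)$ such that, for every
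$n\ge\NN$, some $P_n\in\Pi_n\cap\mon$ satisfies
\begin{equation}\label{est1}
|f(x)-P_n(x)|\le c(r)\left(\frac{\varphi(x)}n\right)^r
\omega_2\left(f^{(r)},\frac{\varphi(x)}n\right),\quad x\in[-1,1],
\end{equation}
and
\begin{equation}\label{est2}
|f(x)-P_n(x)|\le c(r)\,\varphi^{2r}(x)\,
\omega_2\left(f^{(r)},\frac{\varphi(x)}n\right),\quad 1-n^{-2}\le|x|\le1 .
\end{equation}
\end{theorem}

The number $\NN$ cannot be taken independent of $f$ (see \cite[(1.5)]{KLS},
which rests on the method of \cite{GLSW}). Consequences of
Theorem~\ref{main}, among them a characterization of the monotone functions in
the classes ${\rm Lip}^*\alpha$, are given in \cite{KLS,KLSupdate}, and the
convex case is treated in \cite{KLPS}.

The only earlier proof known to us is the one in \cite{KLS}. It begins with the
monotone splines of Leviatan and Petrova \cite{LP}. Following a strategy that
goes back to DeVore \cite{D} and was developed in \cite{S,LS}, the spline is
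split into a part with a small derivative and a part with a large one. The
second part is approximated simultaneously with its derivative, and two
families of correcting polynomials restore the monotonicity lost in this step.

In our proof monotonicity is never lost. We take polynomials $T_j\ge0$ with
$\sum_jT_j\equiv1$, each concentrated near a Chebyshev knot, and look for $P$
with
\[
P'=\sum_ju_jT_j,\qquad u_j\ge0,\qquad \int_{-1}^1(f'-u_j)T_j=0 .
\]
The last condition prevents the local errors from accumulating when $P'$ is
integrated. To get $u_j$, we take a polynomial of fixed degree that lies above
$f'$ and is close to it near the knot, and multiply it by the constant from
$[0,1]$ that makes the integral vanish. The main observation
(Lemma~\ref{local}) is that this multiplication preserves the order of
approximation, however large $f'$ may be. Only the two polynomials attached to
$\pm1$ need a different choice. We use no earlier theorem on monotone
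approximation, and no Jackson type theorem. From the literature we take only
the two textbook properties \eqref{dil} and \eqref{Kf} of $\omega_2$.

Several ingredients are borrowed. Local polynomials are glued by a polynomial
partition of unity in \cite{LS} and \cite[Sections 7, 8]{KLS}, although that
partition is not required to be nonnegative. Ours is obtained from the
classical Fej\'er kernel by the familiar device of composing with a polynomial
that is flat at $0$ and $1$. The use of Lagrange--Hermite polynomials at
$\pm1$, and the distinction according to whether $f',\dots,f^{(r)}$ all vanish
there, come from \cite{LP} and \cite[Section 11]{KLS}. Lemma~\ref{hermite} is
an estimate of a known type (cf.\ \cite{LP,KLSH}), which we prove for
completeness. Finally, rescaling by a ratio of two weighted integrals is
reminiscent of the Richardson--Lucy iteration \cite{R,L}.

Section~\ref{notation} contains the notation and a few elementary
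inequalities. The polynomials $T_j$ are constructed in Section~\ref{unity} and
the polynomials $u_j$ in Section~\ref{locsec}. They are put together in
Section~\ref{proof}.

\section{Notations and inequalities for the Chebyshev partition}
\label{notation}

From now on $r\in\N$ and $f\in C^r[-1,1]\cap\mon$ are fixed, $n\ge2$, and
\[
g:=f'\ge0,\qquad \omega(t):=\omega_2(f^{(r)},t),\qquad m:=5r+8 .
\]
The positive constants $c$ depend only on $r$ and may change at each
occurrence. The constants $c_1,c_2,c_3$ also depend only on $r$, but keep their
values. Integrals without limits are taken over $[-1,1]$.

The function $\omega$ is nondecreasing, $\omega(t)\to0$ as $t\to0$, and
\begin{equation}\label{dil}
\omega(\lambda t)\le(1+\lambda)^2\omega(t),\quad \lambda,t>0 .
\end{equation}
Also, for each $t>0$, there is a function $G$ with an absolutely continuous
derivative such that
\begin{equation}\label{Kf}
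\|f^{(r)}-G\|+t^2\|G''\|\le c\,\omega(t)
\end{equation}
(see \cite[Chapter 2, \S7, and Chapter 6, Theorem 2.4]{DL}). If
$f\in\Pi_{r+1}$, then $P_n:=f$ proves the theorem. We may therefore assume that
$\omega(t)>0$ for all $t>0$.

For $0\le j\le n$, let
\[
\theta_j:=j\pi/n,\qquad x_j:=\cos\theta_j,\qquad h_j:=\rho_n(x_j),\qquad
\eps_j:=h_j^{r-1}\omega(h_j).
\]
Note that $h_0=h_n=n^{-2}$ and $h_j<1$. We write a point of $[-1,1]$ as
$x=\cos\theta$, $0\le\theta\le\pi$, put $\xi:=n\theta/\pi$, and measure the
distance from $x$ to $x_j$ in two ways:
\[
d_j=d_j(x):=1+|\xi-j|\quad\text{and}\quad y_j=y_j(x):=|x-x_j|/h_j .
\]
Since $|\sin\theta-\sin\theta_j|\le|\theta-\theta_j|=\pi|\xi-j|/n$, we have
\[
h_j\le\rho_n(x)+\pi|\xi-j|n^{-2}\quad\text{and}\quad
|x-x_j|\le|\theta-\theta_j|\big(\sin\theta_j+|\theta-\theta_j|\big).
\]
As $n^{-2}\le\min\{h_j,\rho_n(x)\}$, this gives the first two of the
inequalities
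\begin{equation}\label{geom}
h_j\le\pi d_j\rho_n(x),\qquad 1+y_j\le\pi^2d_j^2,\qquad
\sum_{j=0}^nd_j^{-2}\le c,
\end{equation}
and the third is obvious. Finally, \eqref{dil} and \eqref{geom} imply
\begin{equation}\label{eps1}
\eps_j\le c\,d_j^{r+1}\rho_n^{r-1}(x)\,\omega(\rho_n(x)),\quad x\in[-1,1],
\end{equation}
while \eqref{dil} with $\lambda=y_j^{-1/2}$ implies
\begin{equation}\label{eps2}
\eps_jy_j^r\le4|x-x_j|^{r-1}\omega\big(h_j\sqrt{y_j}\big),\quad
\text{if }y_j\le1 .
\end{equation}

\section{A nonnegative partition of unity}\label{unity}

\begin{lemma}\label{partition}
There are polynomials $T_0,\dots,T_n\in\Pi_{4mn}$, nonnegative on $[-1,1]$,
such that $\sum_{j=0}^nT_j\equiv1$ and, for $x\in[-1,1]$,
\begin{align}
T_j(x)&\le c\,d_j^{-m}\sin^{2m}n\theta,\quad\text{if }|\xi-j|\ge1/2,
\label{T1}\\
(1+y_j)^{2r}\,T_j(x)&\le c\,d_j^{-r-4}(1+y_j)^{-2}. \label{T2}
\end{align}
Moreover, every $w\in\Pi_{2r}$ that is nonnegative on $[-1,1]$ satisfies
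\begin{equation}\label{T3}
w(x)\le c\,(1+y_j)^{2r}\,h_j^{-1}\int wT_j,\quad x\in[-1,1].
\end{equation}
\end{lemma}

\begin{proof}
The Fej\'er kernel
\[
K(t):=\left(\frac{\sin nt}{2n\sin(t/2)}\right)^2
\]
is an even trigonometric polynomial of degree $2n-1$ with the constant term
$1/(2n)$. Hence its $2n$ translates by the multiples of $\pi/n$ add up to $1$.
It follows that
\[
F_j(x):=\begin{cases}
K(\theta-\theta_j),& j=0\text{ or }j=n,\\
K(\theta-\theta_j)+K(\theta+\theta_j),&1\le j\le n-1,
\end{cases}
\]
are algebraic polynomials of degree $<2n$, nonnegative on $[-1,1]$, whose sum
is $1$. Since
$\sin\frac{\theta+\theta_j}2\ge\big|\sin\frac{\theta-\theta_j}2\big|
\ge|\xi-j|/n$, we have
\begin{equation}\label{F}
F_j(x)\le\frac{\sin^2n\theta}{2(\xi-j)^2},\quad \xi\ne j .
\end{equation}
To improve the decay, let $\Lambda\in\Pi_{2m-1}$ be defined by
$\Lambda(0)=0$, $\Lambda(1)=1$ and $\Lambda'(t)={\rm const}\cdot
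t^{m-1}(1-t)^{m-1}$. On $[0,1]$, it is increasing, $\Lambda(t)\le ct^m$ and
$1-\Lambda(t)\le c(1-t)^m$. Put
\[
\sigma_{-1}:=0,\qquad \sigma_j:=F_0+\dots+F_j,\qquad
T_j:=\Lambda(\sigma_j)-\Lambda(\sigma_{j-1}),\quad0\le j\le n .
\]
Then $T_j\in\Pi_{4mn}$, $T_j\ge0$ on $[-1,1]$, and $\sum_jT_j\equiv1$.

If $j\le\xi-1/2$, then summation of \eqref{F} gives
$\sigma_j\le c\,d_j^{-1}\sin^2n\theta$, and
$T_j\le\Lambda(\sigma_j)\le c\sigma_j^m$. If $j\ge\xi+1/2$, then the same bound
holds for $1-\sigma_{j-1}=F_j+\dots+F_n$, and
$T_j\le1-\Lambda(\sigma_{j-1})\le c(1-\sigma_{j-1})^m$. This proves \eqref{T1}.
Together with $T_j\le1$, it shows that $T_j\le c\,d_j^{-m}$ on all of $[-1,1]$,
and \eqref{T2} follows because $(1+y_j)^{2r+2}\le c\,d_j^{4r+4}$.

For $0<\eta\le1/2$, consider the interval
$J:=\{x\in[-1,1]:|\xi-j|\le\eta\}$, which contains $x_j$. On $J$ we have
$|\sin n\theta|\le\pi\eta$, so that, by \eqref{T1},
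\[
1-T_j=\sum_{i\ne j}T_i\le c\,\eta^{2m}.
\]
Fix $\eta=\eta(r)$ so small that $T_j\ge1/2$ on $J$. Then $|J|\ge ch_j$.
Indeed, by symmetry we may take $j\le n/2$, and since $\sin t\ge t/4$ on
$[0,3\pi/4]$,
\[
|J|\ge\int_{\theta_j}^{\theta_j+\pi\eta/n}\frac t4\,dt
\ge c\left(\frac{\theta_j}n+\frac1{n^2}\right)\ge ch_j .
\]
The equivalence of norms on $\Pi_{2r}$, after rescaling $J$ to $[0,1]$, yields
\[
|w(x)|\le c\left(1+\frac{|x-x_j|}{|J|}\right)^{2r}\frac1{|J|}\int_J|w|,
\quad w\in\Pi_{2r},
\]
and \eqref{T3} follows.
\end{proof}

Since the integral of $(1+y_j)^{-2}$ over the real line equals $2h_j$, we
obtain from \eqref{T2} that
\begin{equation}\label{T4}
\int(1+y_j)^{2r}\,T_j\le ch_j .
\end{equation}

\section{Auxiliary results on local approximation of the derivative}
\label{locsec}

In the proofs of this section $j$ is fixed, and we omit it from $h_j$, $y_j$,
$\eps_j$, $T_j$, $L_j$ and $u_j$. We begin with unconstrained approximation.

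\begin{lemma}\label{hermite}
For each $0\le j\le n$, there is $L_j\in\Pi_r$ such that
$L_j^{(i)}(x_j)=g^{(i)}(x_j)$, $0\le i\le r-1$, and, for $x\in[-1,1]$,
\begin{equation}\label{L}
|g(x)-L_j(x)|\le c\,|x-x_j|^{r-1}(1+y_j)\,\omega\big(h_j\sqrt{y_j}\big)
\le c_1\eps_j\,y_j^{r-1}(1+y_j)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ be one of the points $x_j\pm h$ that lies in $[-1,1]$, and let $\ell$
be the linear interpolant of $f^{(r)}$ at $x_j$ and $b$. Given $x\ne x_j$, take
$G$ from \eqref{Kf} with $t:=h\sqrt y$. Estimating the interpolation errors of
$f^{(r)}-G$ and of $G$ separately, and using $|x-b|\le h(1+y)$, we get
\begin{align*}
|f^{(r)}(x)-\ell(x)|
&\le(2+2y)\|f^{(r)}-G\|+\tfrac12h^2y(1+y)\|G''\|\\
&\le c(1+y)\,\omega(h\sqrt y).
\end{align*}
Define $L$ by $L^{(r-1)}=\ell$ and $L^{(i)}(x_j)=g^{(i)}(x_j)$,
$0\le i\le r-2$. The last bound is nondecreasing in $|x-x_j|$, so that $r-1$
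integrations from $x_j$ give the first inequality in \eqref{L}. The second
holds since $\omega(h\sqrt y)\le2(1+y)\omega(h)$ by \eqref{dil}.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{local}
For each $0\le j\le n$, there is $u_j\in\Pi_{2r}$ such that
\begin{equation}\label{u1}
u_j\ge0\ \text{ on }[-1,1],\qquad \int(g-u_j)T_j=0,
\end{equation}
and
\begin{equation}\label{u2}
|g(x)-u_j(x)|\le c\,\eps_j(1+y_j)^{2r},\quad x\in[-1,1].
\end{equation}
\end{lemma}

\begin{proof}
We have $y^{r-1}(1+y)^2\le(1+y)^{2r}\le4^r(1+y^{2r})$, and $y^{2r}$ is a
polynomial in $x$. Thus, by \eqref{L}, the polynomial
$v:=L+4^rc_1\eps(1+y^{2r})\in\Pi_{2r}$ satisfies
\begin{equation}\label{v}
0\le g\le v\le g+c\,\eps(1+y)^{2r}\quad\text{on }[-1,1].
\end{equation}
Choose $\lambda\in[0,1]$ so that $\lambda\int vT=\int gT$, and put
$u:=\lambda v$. Then \eqref{u1} holds. The polynomial $w:=v-u=(1-\lambda)v$ is
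nonnegative on $[-1,1]$ and, by \eqref{v} and \eqref{T4},
\[
\int wT=\int(v-g)T\le c\,\eps h .
\]
Hence \eqref{T3} gives $0\le v-u\le c\,\eps(1+y)^{2r}$, which together with
\eqref{v} proves \eqref{u2}.
\end{proof}

At the endpoints we also need Hermite interpolation. This is the only place
where $n$ has to be large depending on $f$.

\begin{lemma}\label{endpoint}
There is $n_0=n_0(f,r)\ge2$ such that, for $n\ge n_0$ and $j\in\{0,n\}$, some
$u_j\in\Pi_{2r}$ satisfies \eqref{u1}, \eqref{u2} and
\begin{equation}\label{u3}
|g(x)-u_j(x)|\le c\,|x-x_j|^{r-1}\omega\big(h_j\sqrt{y_j}\big),\quad
\text{if }y_j\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The two cases are symmetric, so let $j=0$. Then $h=n^{-2}$, and $y=(1-x)/h$ is
a polynomial in $x$. Put $B:=0$ if $g^{(i)}(1)=0$ for all $0\le i\le r-1$, and
$B:=4c_1+1$ otherwise. Define
\[
u:=L+\eps\,(By^{r+1}-\alpha y^r)\in\Pi_{r+1},
\]
where the number $\alpha$ is determined by $\int(g-u)T=0$, that is,
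\[
\alpha\,\eps\int y^r\,T=\int\big(L-g+B\eps y^{r+1}\big)T .
\]
By \eqref{L} and \eqref{T4}, the right-hand side is at most $c\,\eps h$ in
absolute value. By \eqref{T3} with $w=y^r$ and $x=1-h$, we have
$\int y^rT\ge ch$. Therefore $|\alpha|\le c_2$, where we may assume that
$c_2\ge1$. Now \eqref{L} gives
\begin{equation}\label{u4}
|g-u|\le c\,\eps\,y^{r-1}(1+y)^2\quad\text{on }[-1,1],
\end{equation}
which implies \eqref{u2}. The first inequality in \eqref{L} and \eqref{eps2}
give \eqref{u3}. It remains to check that $u\ge0$.

{\bf Case (i):} $B=0$. Here $u\in\Pi_r$ has a zero of order at least $r$ at
$1$, so it is a constant multiple of $y^r$. The constant is nonnegative since
$\int uT=\int gT\ge0$.

{\bf Case (ii):} $B=4c_1+1$. If $y\ge c_2$, then
$|g-L|\le4c_1\eps y^{r+1}$ by \eqref{L}, and so
\[
u\ge g+\eps y^r(y-\alpha)\ge0 .
\]
If $y\le c_2$, then \eqref{u4} yields
\[
|g(x)-u(x)|\le c_3\,\omega(n^{-2})(1-x)^{r-1}.
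\]
In the present case $g\ge0$ has a nonzero derivative of some order
$0\le i\le r-1$ at $1$. Hence, by Taylor's formula, there is
$\kappa\in(0,1)$, depending on $f$ but not on $n$, such that
$g(x)\ge\kappa(1-x)^{r-1}$ on $[1-\kappa,1]$. Consequently, $u\ge0$ for
$y\le c_2$ as well, as soon as $c_2n^{-2}\le\kappa$ and
$c_3\,\omega(n^{-2})\le\kappa$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $n\ge n_0$. Take $u_1,\dots,u_{n-1}$ from Lemma~\ref{local} and $u_0,u_n$
from Lemma~\ref{endpoint}, and put
\[
P(x):=f(-1)+\int_{-1}^x\sum_{j=0}^nu_j(t)T_j(t)\,dt .
\]
Then $P\in\Pi_{5mn}\cap\mon$. Since $\sum_jT_j\equiv1$, we have
\begin{equation}\label{error}
f'-P'=\sum_{j=0}^n(g-u_j)T_j ,
\end{equation}
and \eqref{u1} shows that $P(\pm1)=f(\pm1)$.

\medskip
{\bf Estimate on $[-1,1]$.}
Fix $x$ and write $\rho:=\rho_n(x)$. By \eqref{u1}, the integrals of
$(g-u_j)T_j$ over $[-1,x]$ and over $[x,1]$ have the same absolute value. On
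one of these two intervals, the one lying on the side of $x$ away from $x_j$,
we have $d_j(t)\ge d_j(x)$. Applying \eqref{u2} and \eqref{T2} there, and then
\eqref{geom} and \eqref{eps1}, we get
\[
\left|\int_{-1}^x(g-u_j)T_j\right|\le c\,\eps_jh_j\,d_j^{-r-4}(x)
\le c\,\rho^r\omega(\rho)\,d_j^{-2}(x).
\]
Summing over $j$, we conclude from \eqref{error} that
\begin{equation}\label{global}
|f(x)-P(x)|\le c\,\rho_n^r(x)\,\omega(\rho_n(x)),\quad x\in[-1,1].
\end{equation}

\medskip
{\bf Estimate near the endpoints.}
Let $1-n^{-2}\le x\le1$, so that $y_0=n^2(1-x)\le1$. Since
$1-\cos(\pi/(2n))=2\sin^2(\pi/(4n))\ge n^{-2}$, we have $\xi\le1/2$, and
\eqref{T1} applies to every $j\ge1$. Moreover,
$\sin^2n\theta\le n^2\varphi^2(x)\le2y_0$ and $\rho_n(x)\le3h_0$. The last
inequality and \eqref{eps1} give $\eps_j\le c\,d_j^{r+1}\eps_0$. Hence, by
\eqref{u2}, \eqref{geom} and \eqref{T1},
\[
\sum_{j=1}^n|g(x)-u_j(x)|\,T_j(x)
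\le c\,\eps_0\,y_0^m\sum_{j=1}^nd_j^{5r+1-m}\le c\,\eps_0\,y_0^r .
\]
We estimate the right-hand side by \eqref{eps2}, and the term with $j=0$ in
\eqref{error} by \eqref{u3} and $T_0\le1$. This gives
\[
|f'(x)-P'(x)|\le c\,(1-x)^{r-1}\omega\big(\sqrt{1-x}/n\big),\quad
1-n^{-2}\le x\le1 .
\]
Now integrate from $1$, using $P(1)=f(1)$ and $1-x\le\varphi^2(x)$. The
endpoint $-1$ is treated in the same way, and we obtain
\begin{equation}\label{ends}
|f(x)-P(x)|\le c\,\varphi^{2r}(x)\,\omega\big(\varphi(x)/n\big),\quad
1-n^{-2}\le|x|\le1 .
\end{equation}

\medskip
{\bf Conclusion.}
If $|x|\ge1-n^{-2}$, then $\varphi^2(x)\le\sqrt2\,\varphi(x)/n$, and otherwise
$\rho_n(x)\le2\varphi(x)/n$. Thus \eqref{ends}, \eqref{global} and \eqref{dil}
imply
\begin{equation}\label{all}
|f(x)-P(x)|\le c\,\big(\varphi(x)/n\big)^r\omega\big(\varphi(x)/n\big),\quad
x\in[-1,1].
\end{equation}
Finally, put $\NN:=5mn_0$. Given $\nu\ge\NN$, let $P_\nu$ be the polynomial $P$
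constructed for $n:=\lfloor\nu/(5m)\rfloor\ge n_0$. Then
$P_\nu\in\Pi_\nu\cap\mon$ and $n\le\nu\le10mn$. In view of \eqref{dil}, the
estimates \eqref{all} and \eqref{ends} yield \eqref{est1} and \eqref{est2} with
$\nu$ in place of $n$. Theorem~\ref{main} is proved. \qed

\begin{remark}
The dependence of $\NN$ on $f$ arises only in Case (ii) of
Lemma~\ref{endpoint}. In particular, if $f^{(i)}(\pm1)=0$ for all
$1\le i\le r$, then one may take $n_0=2$ and $\NN=50r+80$.
\end{remark}

\end{document}
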